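# GHZ entanglement and tunnel splitting in noncollinear Ising rings of arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rings of $N$ spins $s$ with Ising couplings directed along the sides of a regular polygon. Diagonalization of small rings had indicated that their ground state is close to a Greenberger-Horne-Zeilinger (GHZ) state. We prove this for every $s$. For even $N\ge14$ the ground state is nondegenerate, and its infidelity with the GHZ state is asymptotic to $\pi^4s^2/[4(4s-1)^2N^3]$, uniformly in $s$. We also determine the splitting of the ground doublet with vanishing relative error. It decays as $[\lambda_s+o(1)]^N(\pi/N)^{2sN}$, where $\lambda_s$ is the spectral radius of an explicit integral operator. For spin one, $\lambda_1=8/j_{1,1}^2$, with $j_{1,1}$ the first positive zero of the Bessel function $J_1$.

## I. Introduction

In a ring-shaped molecular magnet the anisotropy axes turn with the bonds, and this alone can entangle the ground state. Troiani [1] showed this for a ring whose Ising axes follow the sides of the polygon, his model $B$. For $s=1/2$ and $N\le10$ he found numerically a weakly split doublet, a GHZ overlap that grows with $N$, and a small entanglement between neighbours. Preliminary calculations suggested similar behaviour for higher spins.

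For $s=1/2$ the model is equivalent to an $XY$ chain with Dzyaloshinskii-Moriya coupling, or to a generalized compass chain, and maps onto free fermions [2,3]. This mapping is not available for larger spins. Convergent expansions around classical Hamiltonians give gaps and exponentially small upper bounds on doublet splittings [4–6]. They do not give the size of the splitting, or show that it is nonzero. Splittings of related rings have been calculated at the lowest nonvanishing order of perturbation theory [7,8]. Here that order is $2sN$, and the tunneling paths have both signs. Neither the Perron-Frobenius theorem nor a termwise estimate of the higher orders then settles the problem.

In this paper we treat model $B$ in zero field for arbitrary $s$. We obtain the convergence to the GHZ state with its sharp rate [Eq. (7)], the residual pairwise entanglement [Eq. (8)], and an asymptotically exact splitting [Eqs. (9) and (15)–(17)]. For the splitting we use a self-adjoint spatial transfer operator. Its construction goes back to Refs. [9,10], and we use the continuous-time form introduced in the proof of the Haldane gap [11]. Grover [12] has adapted that method to bound gaps and splittings of nearly degenerate systems. The new steps here are a lower bound on the parity-twisted operator and a norm estimate that removes all higher orders at once.

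## II. The model

### A. Twisted-spin representation

Let $\mathbf e_k$ be the unit vector from vertex $k$ to vertex $k+1$ of a regular $N$-gon in the $xy$ plane. The Hamiltonian is

$$H^B=J\sum_{k=1}^N(\mathbf s_k\cdot\mathbf e_k)(\mathbf s_{k+1}\cdot\mathbf e_k).$$

We take $J<0$. For even $N$ this loses nothing, since a $\pi$ rotation of every second spin about $z$ reverses the sign of $J$.

Denote by $Z_k$, $X_k$ and $Y_k$ the components of $\mathbf s_k$ along $\mathbf e_k+\mathbf e_{k-1}$, along $\mathbf e_k-\mathbf e_{k-1}$ and along $z$. With $t=\tan(\pi/N)$, one has $H^B=|J|\cos^2(\pi/N)(\mathcal H-Ns^2)$, where

$$\mathcal H=\sum_k\left[s^2-(Z_k+tX_k)(Z_{k+1}-tX_{k+1})\right]=H_0+V. \tag{1}$$

Here $H_0=\sum_kh_k$ with $h_k=s^2-Z_kZ_{k+1}$, and

$$V=tD+t^2W,\qquad D=\sum_kX_k(Z_{k-1}-Z_{k+1}),\qquad W=\sum_kX_kX_{k+1}.$$

We work in the eigenbasis of the $Z_k$, where $X_k$ is real, and write $n=2s$.

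### B. Symmetry properties

The operator $R=e^{i\pi(s-Y)}$ satisfies $R^2=1$, reverses $X$ and $Z$, and maps $|s\rangle$ to $i^n|{-s}\rangle$. The parity $P=\prod_kR_k$ therefore commutes with $\mathcal H$.

Let $|{\Uparrow}\rangle$ have $Z_k=s$ at all sites, and let $|{\Downarrow}\rangle=P|{\Uparrow}\rangle$. These are the two vortex states with spins tangent to the ring. The GHZ states of parity $\pm1$ are

$$|\Phi_\pm\rangle=(|{\Uparrow}\rangle\pm|{\Downarrow}\rangle)/\sqrt2 .$$

We call $Q$ the projector on their orthogonal complement. The nonzero eigenvalues of $h_k$ are at least $s$, and any configuration in the range of $Q$ excites at least two bonds. Hence $H_0\ge2sQ$.

## III. Results

### A. Energy spectrum

Define $\epsilon=2t+(3+\sqrt N)t^2$. This number decreases with $N$ and equals 1 at $N=12$.

*For every $s$ and $N\ge13$, each parity sector of $\mathcal H$ has exactly one negative eigenvalue $E_\pm$. All other eigenvalues are at least $2s(1-\epsilon)$.*

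To bound $D$, fix the eigenvalues $a$ and $b$ of $Z_{k-1}$ and $Z_{k+1}$. Then

$$(a+b)Z_k\pm(a-b)X_k\le s\sqrt{2a^2+2b^2}\le2s^2 .$$

This says that $\pm X_k(Z_{k-1}-Z_{k+1})\le h_{k-1}+h_k$, so $\pm D\le2H_0$.

To bound $W$, use $X_k^2\le s(s+1)-Z_k^2$, which gives

$$\pm X_kX_{k+1}\le\tfrac12(X_k^2+X_{k+1}^2)\le s+h_k .$$

Let $\Pi_k$ project on $h_k=h_{k+1}=0$. Then $\Pi_kX_kX_{k+1}\Pi_k=0$ and $\|X_kX_{k+1}\Pi_k\|=s/2$. In a normalized state, put $q_k=\langle1-\Pi_k\rangle\le\langle h_k+h_{k+1}\rangle/s$. Decomposing the state with $\Pi_k$ gives

$$|\langle X_kX_{k+1}\rangle|\le s\sqrt{q_k}+sq_k+\langle h_k\rangle .$$

Summation and the Cauchy-Schwarz inequality yield $|\langle W\rangle|\le\sqrt{2sN\langle H_0\rangle}+3\langle H_0\rangle$. Since $H_0\ge2sQ$, we conclude that

$$\pm QVQ\le\epsilon H_0 . \tag{2}$$

Next, $D$ annihilates $\Phi_\pm$, and $W$ creates two adjacent spin deviations. The vector $f=\mathcal H\Phi_\pm=t^2W\Phi_\pm$ thus obeys

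$$f=Qf,\qquad H_0f=\gamma f,\qquad\gamma=4s-1,\qquad\|f\|^2=Nt^4s^2/4 . \tag{3}$$

Since $\langle\Phi_\pm|\mathcal H|\Phi_\pm\rangle=0$ and $f\ne0$, each sector has a negative eigenvalue. By Eq. (2) and the min-max principle, its other eigenvalues are at least $2s(1-\epsilon)$.

### B. Ground state entanglement

Let $\Psi_\pm$ be the normalized eigenvectors with energies $E_\pm$, and $p=|\langle\Phi_\pm|\Psi_\pm\rangle|^2$. We show in Sec. III C that $\Psi_+$ is the unique ground state for even $N\ge14$. The estimates below hold for both parities.

Write the eigenvector as $\Phi+\chi$ with $\chi=Q\chi$. Then

$$(Q\mathcal HQ-E)\chi=-f,\qquad E=\langle f|\chi\rangle<0 . \tag{4}$$

Set $\|\chi\|_0=\|H_0^{1/2}\chi\|$. The scalar product of Eq. (4) with $\chi$ gives $(1-\epsilon)\|\chi\|_0\le\|f\|/\sqrt\gamma$. Therefore

$$|E|\le\frac{\|f\|^2}{(1-\epsilon)\gamma},\qquad\|\chi\|^2\le\frac{\|f\|^2}{2s\gamma(1-\epsilon)^2}. \tag{5}$$

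Now $1-p=\|\chi\|^2/(1+\|\chi\|^2)$ and $s/\gamma\le1/2$. For all $s$ and all $N\ge13$ we obtain

$$1-p\le\frac{N\tan^4(\pi/N)}{16(1-\epsilon)^2}. \tag{6}$$

For the sharp constant, split $\chi=\chi_0+\chi_1$ with $\chi_0=-f/\gamma$. Then $(Q\mathcal HQ-E)\chi_1=-(QV-E)\chi_0$, and Eq. (2) gives

$$(1-\epsilon)\|\chi_1\|_0\le(\epsilon+|E|/\gamma)\,\|\chi_0\|_0 .$$

Since $\gamma\le4s$, it follows that $\|\chi_1\|=O(N^{-1})\|\chi_0\|$. Hence, *uniformly in $s$,*

$$1-p=\frac{\pi^4s^2}{4(4s-1)^2N^3}\,\left[1+O(N^{-1})\right]. \tag{7}$$

The prefactor decreases from $\pi^4/16$ at $s=1/2$ to $\pi^4/64$ at large $s$. This accounts for the larger overlap noticed for $s=1$ in Ref. [1]. For $s=1/2$ and $N=8$, the leading term $\|\chi_0\|^2=0.0147$ is already close to the reported value $1-p=0.015$.

From here on, constants in error terms may depend on $s$.

Consider the reduced state of two spins. The term $|\chi\rangle\langle\chi|$ contributes $O(N^{-3})$. The term $|\Phi\rangle\langle\chi_1|$ involves only configurations that differ from $\Uparrow$ or $\Downarrow$ at those two sites. Each has at least $N/2$ distinct translates, and $\chi_1$ is invariant under cyclic shifts. Each amplitude is thus at most $\sqrt{2/N}\,\|\chi_1\|=O(N^{-3})$.

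The vector $\chi_0$ contributes only for nearest neighbours. Their state is, up to $O(N^{-3})$,

$$\frac12\sum_\pm\Big[|{\pm s},\pm s\rangle\langle\pm s,\pm s|-\frac{st^2}{2\gamma}\big(|{\pm s},\pm s\rangle\langle\pm(s-1),\pm(s-1)|+\mathrm{h.c.}\big)\Big].$$

The negative eigenvalues of its partial transpose sum to $-st^2/2\gamma$. The negativity between neighbours is therefore

$$\mathcal N=\frac{\pi^2s}{2(4s-1)N^2}+O(N^{-3}), \tag{8}$$

and that of any other pair is $O(N^{-3})$.

### C. Tunnel splitting

Let $N$ be even, and let $\delta=|J|\cos^2(\pi/N)(E_--E_+)$ be the splitting of the doublet.

*For every $s$ and even $N\ge14$, $\delta>0$. For fixed $s$ and $N\to\infty$,*

$$\delta=|J|\,\Delta_N\,(\pi/N)^{2sN}\left[1+O(N^{-1/4}\ln N)\right], \tag{9}$$

*where $\Delta_N$ is the perturbative coefficient defined by Eq. (12) and evaluated in Sec. III D.*

**Transfer operator.** Consider Eq. (1) on $M$ sites, with an independent complex parameter $t_k$ multiplying each $X_k$. Define

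$$\Xi_M(t_1,\dots,t_M)=\mathrm{Tr}\,(Pe^{-\beta\mathcal H}).$$

Let $\sigma$ range over the finite subsets of $(0,\beta)$, with Lebesgue measure on the ordered times. For complex $z$, put $A=Z+zX$ and $B=Z-zX$. Define the kernel

$$T_z(\sigma,\sigma')=e^{-\beta s^2}\,\mathrm{tr}\Big[R\;\mathcal T\prod_{\tau\in\sigma}B\prod_{\tau'\in\sigma'}A\Big].$$

The trace is over one spin, and $\mathcal T$ orders the factors by their times. The kernel is bounded by $(n+1)[s(1+|z|)]^{|\sigma|+|\sigma'|}$. Thus $T_z=\sum_jz^jT^{(j)}$ is an entire function with values in the Hilbert-Schmidt operators.

Expand the exponential in time-ordered bond insertions and group the times by bond. The trace factorizes over sites, giving

$$\Xi_M=\mathrm{Tr}\,(T_{t_1}\cdots T_{t_M}). \tag{10}$$

Exchanging $\sigma$ and $\sigma'$ has the same effect as $z\to-z$. Conjugation by $e^{i\pi Z}$ exchanges $A$ and $B$ and multiplies $R$ by $(-1)^n$. Complex conjugation also multiplies $R$ by $(-1)^n$. It follows that

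$$T_{-z}=(-1)^nT_z,\qquad T_z^\dagger=T_{\bar z}.$$

All $T^{(j)}$ are self-adjoint, and they vanish unless $j-n$ is even. For the physical ring, $\Xi_N=\|T_t\|_N^N$, where $\|T\|_q=(\mathrm{Tr}|T|^q)^{1/q}$. These norms decrease with $q$ and dominate the operator norm.

**Lower bound.** For a real function $a(\tau)$, the vector $e_a(\sigma)=\prod_{\tau\in\sigma}a(\tau)$ has squared norm $\exp\int a^2$. Moreover,

$$\langle e_b|T_t|e_a\rangle=e^{-\beta s^2}\,\mathrm{tr}\big[R\,\mathcal Te^{\int(aA+bB)d\tau}\big].$$

Set $\theta=n(\tau-\beta/2)$, which runs over $[-L,L]$ with $L=s\beta$. Choose

$$a=s(-\tanh\theta+\mathrm{sech}\,\theta),\qquad b=s(-\tanh\theta-\mathrm{sech}\,\theta).$$

Then $\|e_a\|\|e_b\|=e^{\beta s^2}$. The ordered exponential is the spin-$s$ representative of a matrix $g\in SL(2,\mathbb R)$, generated by $-Z\tanh\theta+tX\,\mathrm{sech}\,\theta$.

In the spin-1/2 representation, write the two amplitudes as $\phi_\uparrow\cosh^{-1/2}\theta$ and $\phi_\downarrow\cosh^{1/2}\theta$. They obey

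$$\phi_\uparrow'=\tfrac t2\,\phi_\downarrow,\qquad\phi_\downarrow'=\tfrac t2\,\mathrm{sech}^2\theta\;\phi_\uparrow .$$

The coefficients are nonnegative. For $0<t\le1$ this gives $g_{\downarrow\uparrow}\ge t\sinh L$ and $g_{\uparrow\downarrow}\le\sinh(tL)/\cosh L\le1$. Hence

$$|\mathrm{tr}(e^{-i\pi Y}g)|=|g_{\downarrow\uparrow}-g_{\uparrow\downarrow}|\ge t\sinh L-1 .$$

If $te^L\ge8$, this trace exceeds 2. The matrix then has real eigenvalues $\zeta^{\pm1}$ with $|\zeta|\ge t\sinh L-2$. Its spin-$s$ character $\sum_{j=0}^n\zeta^{n-2j}$ has modulus at least $|\zeta|^n$. Using $2\beta s^2=nL$, we find

$$\|T_t\|\ge\left(t/2-3e^{-s\beta}\right)^n\qquad(te^{s\beta}\ge8). \tag{11}$$

For even $N\ge14$, $\Xi_N$ therefore stays bounded away from zero as $\beta\to\infty$. By Sec. III A, $\Xi_N=e^{-\beta E_+}-e^{-\beta E_-}+o(1)$. This forces $E_+<E_-$, which proves that the ground state is unique and equal to $\Psi_+$.

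**The lowest order.** Return to complex parameters, with $|t_k|\le\rho_M=1/(6Ms)$. Then $\|V\|\le s/2$. Each parity sector has one analytic eigenvalue $E_\pm$ near zero, and all other eigenvalues have real part greater than $s$.

Define

$$\Sigma(E)=V-VQ(Q\mathcal HQ-E)^{-1}QV,$$

and let $d(E)=\langle{\Uparrow}|\Sigma|{\Uparrow}\rangle$ and $c(E)=\langle{\Downarrow}|\Sigma|{\Uparrow}\rangle$. The two low eigenvalues solve $E_\pm=d(E_\pm)\pm c(E_\pm)$.

Every term in the expansion of $c$ contains each $X_k$ at least $n$ times. Thus $c$ is divisible by $\prod_kt_k^n$. The divided difference of $d$ vanishes at $t_k=0$, so subtracting the two equations gives

$$E_--E_+=\prod_kt_k^n\,\big[\Delta_M+O(\max_k|t_k|)\big]. \tag{12}$$

Here $\Delta_M$ is $-2$ times the coefficient of $\prod_kt_k^n$ in $c(0)$.

The remaining levels contribute at most $(n+1)^Me^{-s\beta}$ to $\Xi_M$ on this polydisc. We extract the coefficient of $\prod_kt_k^n$ from Eq. (10) by Cauchy's formula. For $M=N$ this gives

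$$\Big|\,\|T^{(n)}\|_N^N-\beta\Delta_N\Big|\le\rho_N^{-nN}(n+1)^Ne^{-s\beta}. \tag{13}$$

**The higher orders.** The error in Eq. (12) is not uniform in $M$. We therefore use it only for $M=4$, through the identity

$$\|T_z\|_4^4=\Xi_4(z,\bar z,z,\bar z).$$

The part of $V$ linear in the $t_k$ annihilates both vortex states, from the left and from the right. Also, $\langle\Phi_\pm|V|\Phi_\pm\rangle=0$. Hence $E_\pm=O(|z|^4)$ on four sites. For large $\beta$ and $e^{-\beta/8}\le|z|\le\beta^{-1/4}$, we obtain

$$\|T_z\|_4^4\le C\beta|z|^{4n}+(n+1)^4e^{-s\beta}\le C'\beta|z|^{4n}.$$

Cauchy's estimate now gives $\|T^{(j)}\|_4\le C\beta^{1/4}\rho^{\,n-j}$ for any radius $\rho$ in this range. Take the largest radius for $j\ge n+2$ and the smallest for $j<n$. If $t\beta^{1/4}\le1/2$, the result is

$$\|T_t-t^nT^{(n)}\|_4\le C\left(t^{n+2}\beta^{3/4}+\beta^{1/4}e^{-\beta/8}\right). \tag{14}$$

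Finally, choose $\beta=3N\ln N$. By Eq. (11), $\|T_t\|_N\ge(t/3)^n$ for large $N$. By Eq. (14) and the triangle inequality,

$$t^n\|T^{(n)}\|_N=\|T_t\|_N\left[1+O(N^{-5/4}\ln N)\right].$$

Taking the $N$th power gives

$$t^{nN}\|T^{(n)}\|_N^N=\Xi_N\left[1+O(N^{-1/4}\ln N)\right].$$

The right side of Eq. (13) is at most $C^NN^{-sN}$. This is negligible next to $t^{-nN}\Xi_N\ge3^{-nN}$.

On the physical ring, Eq. (5) gives $\beta|E_\pm|=O(N^{-2}\ln N)$. Thus

$$\Xi_N=\beta(E_--E_+)\left[1+O(N^{-2}\ln N)\right]+O\big((n+1)^NN^{-3sN}\big).$$

The last term is negligible because $\Xi_N\ge N^{-2sN}$. Combining these relations with $t^{nN}=(\pi/N)^{nN}[1+O(N^{-1})]$ proves Eq. (9).

### D. Dependence on the spin length

For $x,y\in\mathbb R^n$, define

$$m_y(\tau)=\tfrac12\sum_j\mathrm{sgn}(y_j-\tau),\qquad G(x,y)=e^{-\frac12\sum_{i,j}|x_i-y_j|},$$

$$K(x,y)=(-i)^n\,G(x,y)\prod_{j=1}^nm_y(x_j).$$

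The kernel $K$ is invariant under common translations along $\mathbf 1=(1,\dots,1)$. Let $K_\omega$ be its action on functions with $f(x+a\mathbf 1)=e^{i\omega a}f(x)$, normed on the hyperplane $x_1=0$. By the exponential decay of $G$, $K_\omega$ is Hilbert-Schmidt, continuous in $\omega$, and tends to zero as $|\omega|\to\infty$.

*The spectrum of $K_\omega$ is real. If $\lambda_s$ is its largest spectral radius over all $\omega$, then for even $N$*

$$\Delta_N=\frac1\pi\int d\omega\,\mathrm{Tr}\,K_\omega^N,\qquad\lim_{N\to\infty}\Delta_N^{1/N}=\lambda_s . \tag{15}$$

*Moreover,*

$$4^{-s}\le\lambda_s\le14\sqrt s\;4^{-s}. \tag{16}$$

At the lowest order every $X_k$ must lower its spin, so we may replace $X_k$ by $S_k^-/2$. The resulting triangular Hamiltonian $\mathcal H^-$ annihilates $|{\Downarrow}\rangle$. By the definition of $c(0)$, there is a vector $\psi$ with $\langle{\Uparrow}|\psi\rangle=1$ and

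$$\mathcal H^-\psi=-\tfrac12\Delta_Nt^{nN}|{\Downarrow}\rangle .$$

The similarity $\prod_ke^{tS_k^-/2}$ leaves $|{\Downarrow}\rangle$ and $\langle{\Uparrow}|$ fixed. It turns $\mathcal H^-$ into $\tilde{\mathcal H}=H_0-t\sum_kS_k^-Z_{k+1}$. Therefore, as $\beta\to\infty$,

$$\langle{\Downarrow}|e^{-\beta\tilde{\mathcal H}}|{\Uparrow}\rangle=\tfrac12\beta\Delta_Nt^{nN}+O(1).$$

In the Dyson series for this amplitude, each spin is lowered at $n$ times $x_1,\dots,x_n$ and follows the trajectory $m_x(\tau)$. The factor $\langle-s|(S^-)^n|s\rangle=n!$ removes the ordering of these times. A bond has weight

$$e^{-\int(s^2-m_xm_y)d\tau}=G(x,y),$$

and each lowering carries the value $m_y(x_j)$ of the next spin. The phase of $|{\Downarrow}\rangle$ supplies $(-i)^n$ per site. Thus $\Delta_N/2$ is the integral of $\prod_kK(x^{(k)},x^{(k+1)})$ modulo common translations. Fourier transformation gives the first part of Eq. (15).

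The kernel $G$ is positive semidefinite. It is the Gaussian kernel $e^{-\|m_x-m_y\|^2/2}$ times equal positive weights in $x$ and $y$. Also, $K=\prod_j(-i\partial_{x_j})G$, and integration by parts shows that $GK$ is Hermitian.

If $K_\omega f=\mu f$ with $\mu\ne0$, then $G_\omega f\ne0$, and

$$\mu=\frac{\langle f|G_\omega K_\omega|f\rangle}{\langle f|G_\omega|f\rangle}$$

is real. It follows that $\Delta_N\le\lambda_s^{N-2}\Delta_2$. Continuity of the spectral radius gives the matching lower bound, and hence the limit in Eq. (15).

The lower bound in Eq. (16) follows from Eq. (11) and the relation $\beta\Delta_N\simeq t^{-nN}\Xi_N$ proved above.

For the upper bound, write $\mathrm{Tr}\,K_\omega^2=\int e^{i\omega a}\Gamma(a)\,da$, where

$$\Gamma(a)=\int_{x_1=0}K(x,y)K(y,x+a\mathbf 1).$$

Since this trace is nonnegative, $|\Gamma(a)|\le\Gamma(0)=\Delta_2/2$. On two sites $D=0$ and there is only one lowering path, so

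$$\Gamma(0)=\frac{\prod_{j=1}^nj(n-j+1)/2}{\prod_{j=1}^{n-1}2j(n-j)}=2n^24^{-n}.$$

We also have $|m_y|\le s$ and $|u|+|u+a|\ge(|u|+|a|)/2$. These give

$$|\Gamma(a)|\le s^{2n}e^{-n^2|a|/4}\int_{x_1=0}e^{-\frac14\sum_{i,j}|x_i-y_j|}.$$

The sum in the exponent runs over the edges of a complete bipartite graph. It is $n^2/(2n-1)$ times the average of the corresponding sums over spanning trees. Jensen's inequality therefore bounds the integral by $(16/n)^{2n-1}$. Altogether,

$$|\Gamma(a)|\le\Gamma(0)\min\big(1,\;256^ne^{-1-n^2|a|/4}\big).$$

Hence $\lambda_s^2\le\int|\Gamma|\le(16\ln256)\,n\,4^{-n}$, which proves Eq. (16).

### E. Spins one-half and one

For $s=1/2$, $K_\omega=\omega/(\omega^2+1/4)$. Thus $\lambda_{1/2}=1$ and

$$\Delta_N=2^{2-N}\binom{N-2}{N/2-1}\simeq\sqrt{2/(\pi N)} .$$

This case is also accessible through free fermions. The next one is not.

*For $s=1$ there is a constant $C>0$ such that, along even $N$,*

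$$\lambda_1=\frac8{j_{1,1}^2}=0.5448\ldots,\qquad\delta\simeq\frac{C|J|}{\sqrt N}\left(\frac{8\pi^2}{j_{1,1}^2N^2}\right)^N . \tag{17}$$

Only symmetric functions contribute, so we use $r=|x_1-x_2|$. Put $\nu=\omega/2$ and $\mu=1-i\nu$. The product $m_y(x_1)m_y(x_2)$ equals $1$ when both $x_j$ lie on the same side of the pair $y$. It equals $-1$ when they enclose that pair, and vanishes otherwise. Integrating over the distance between the centres gives $K_\omega=-2\kappa_\nu$, where

$$\kappa_\nu(r,r')=\mathrm{Re}\,\frac{e^{-\mu(r+r')}}\mu-e^{-r}\,\frac{\sin[\nu(r-r')_+]}\nu,\qquad r,r'>0 .$$

Direct integration yields, with $w=1/(1+\nu^2)$,

$$\mathrm{Tr}\,\kappa_\nu^2=\mathrm{Re}\left[\frac1{8\mu^4}+\frac1{8\mu}-\frac1{2\mu^2(2\mu+1)}\right]=\frac{w(4+37w-67w^2-8w^3+40w^4)}{8(4+5w)}. \tag{18}$$

A real eigenfunction $e^{-r}g(r)$ with eigenvalue $1/z$ satisfies

$$g''+\nu^2g=-ze^{-r}g . \tag{19}$$

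**The case $\nu=0$.** The integral equation is equivalent to Eq. (19) with $g'(0)=g'(\infty)=0$. Hence $g=J_0(2\sqrt z\,e^{-r/2})$ with $J_1(2\sqrt z)=0$. The spectral radius is $1/z_1$, where $z_1=j_{1,1}^2/4=3.6704\ldots$ This eigenvalue is simple, because $\mathrm{Tr}\,\kappa_0^2=1/12<2/z_1^2$.

It remains to show that the spectral radius is smaller for every $\nu\ne0$.

**The range $\nu^2\ge1/40$.** Comparison of polynomial coefficients in Eq. (18) gives

$$(4+5w)(0.074-\mathrm{Tr}\,\kappa_\nu^2)\ge(w-0.43)^2(1.54+6.46w-3.3w^2-5w^3)+0.01 .$$

The cubic is concave for $w\ge0$ and is positive at $w=0$ and $w=40/41$. Thus $\mathrm{Tr}\,\kappa_\nu^2<0.074<1/z_1^2$ throughout this range.

**The range $0<\nu^2\le1/40$.** Let $\hat g$ be the Laplace transform of $g$, and put $g_0=g(0)$ and $g_1=g'(0)$. The integral equation at $r=0$ gives $z\hat g(1+\mu)=\mu(g_0-ig_1/\nu)$. The transform of Eq. (19) at $\mu$ then gives $\hat g(\mu)=ig_1/\nu$.

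Inserting this in the integral equation fixes the behaviour of $g$ as $r\to\infty$, and therefore

$$g=(g_0+zg_1/\nu^2)\,\mathrm{Re}\,\varphi+(g_1/\nu)\,\mathrm{Im}\,\varphi,\qquad\varphi(r)=\sum_{k\ge0}\frac{(-z)^ke^{(i\nu-k)r}}{k!\,(1-2i\nu)_k}.$$

Here $(\cdot)_k$ is the rising factorial. The resulting linear map $(g_0,g_1)\mapsto(g(0),g'(0))$ has determinant 1 and a nonzero fixed vector. Its trace must equal 2:

$$\mathrm{Re}\,\varphi(0)+(z/\nu^2)\,\mathrm{Re}\,\varphi'(0)+\mathrm{Im}\,\varphi'(0)/\nu=2 .$$

Collecting powers of $z$ and dividing by $z^2/[\nu^2(1+4\nu^2)]$, we obtain

$$F(z,\nu)\equiv\sum_{k\ge2}\frac{(-z)^{k-2}}{(k-2)!\,(k-1)!}\,\mathrm{Re}\,U_k(i\nu)=0,$$

$$U_k(y)=(1+2y)(1-y/k)\prod_{l=2}^{k-1}(1-2y/l)^{-1}.$$

Let $a_k$ and $b_k$ be the Taylor coefficients of $U_k$ at orders $y^2$ and $y^4$. For $k\ge3$, $U_k(y)/(1+2y)$ is the moment generating function of a nonnegative random variable $\xi$. Hence $\mathrm{Re}\,U_k(i\nu)=\mathbb E[\cos\nu\xi-2\nu\sin\nu\xi]$. Taylor's inequalities for sine and cosine give

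$$1-a_k\nu^2\le\mathrm{Re}\,U_k(i\nu)\le1-a_k\nu^2+b_k\nu^4 .$$

For $k=2$ these are equalities.

The first coefficients are $a_2,\dots,a_6\approx-1,\ 2,\ 4.528,\ 6.694,\ 8.593$, and $b_3=2$. For $k\ge3$ all Taylor coefficients are nonnegative. Thus $0\le a_k\le4U_k(\tfrac12)$ and $0\le b_k\le16U_k(\tfrac12)$, where $U_k(\tfrac12)=(2-1/k)(k-1)$.

The weights $c_k=z_1^{k-2}/[(k-2)!(k-1)!]$ begin, at $k=2$,

$$1,\quad1.8352,\quad1.1227,\quad0.3434,\quad0.0630,\quad0.0077,\quad0.0007,$$

and obey $\sum_k(-1)^kc_k=0$. In $\sum_k(-1)^{k+1}c_ka_k$, the terms $k\le6$ add up to more than $1.34$, and the later negative terms to less than $0.04$ in modulus. The same values give $\sum_{k\,\mathrm{odd}}c_kb_k<45$, $\sum_kc_k>4$ and $\sum_kc_ka_k<12$. Therefore

$$F(z_1,\nu)\ge1.3\,\nu^2-45\,\nu^4>0,\qquad F(-z_1,\nu)\ge4-12\,\nu^2>0 .$$

No eigenvalue equals $\pm1/z_1$ in this range. By continuity, the spectral radius stays below $1/z_1$ for all $\nu\ne0$, and $\lambda_1=2/z_1$.

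The first inequality also shows that the maximum at $\nu=0$ is quadratic, since $z_1$ is a simple zero of $F(z,0)=J_1(2\sqrt z)/\sqrt z$. Laplace's method applied to Eq. (15) gives $\Delta_N\simeq CN^{-1/2}\lambda_1^N$. With Eq. (9), this proves Eq. (17).

## IV. Conclusions

The GHZ character of model $B$ holds for every spin length. Even rings with $N\ge14$ have a unique ground state, whose infidelity decays as $N^{-3}$ with a known prefactor. The residual negativity between neighbours decays as $N^{-2}$.

The splitting that selects this state is given asymptotically by a single order of perturbation theory, despite the interference between tunneling paths. Equations (9), (15) and (16) imply

$$\ln(\delta/|J|)=-2sN\ln N+N\ln(\pi^{2s}\lambda_s)+o(N),$$

with $\lambda_s^{1/2s}\to1/2$ at large spin. Enlarging the ring thus improves the fidelity as a power of $N$. The temperature needed to separate the two parities falls faster than exponentially.

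We have not treated applied fields or model $A$ of Ref. [1], and our finite-size bounds begin at $N=13$. For $s>1$ the constant $\lambda_s$ is determined by Eq. (15), but we have no closed form for it.
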